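# A short proof of tangential touch for the fully nonlinear obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indrei and Minne proved that the free boundary of the two-dimensional fully nonlinear no-sign obstacle problem meets the fixed boundary tangentially. We prove this using only the weak maximum principle and the interior $C^{1,\alpha}$ estimate. No estimate on second derivatives is used. The proof works in every dimension and does not require the operator to be convex, concave or differentiable.

## 1. Introduction

Let $n\ge2$. Write $x=(x',x_n)$, $\mathbb R^n_+=\{x_n>0\}$ and $B_r^+=B_r\cap\mathbb R^n_+$, and let $\nabla'$ be the gradient in $x'$. We identify $\xi\in\mathbb R^{n-1}$ with the *tangential* vector $(\xi,0)$. For $0<\lambda\le\Lambda$, let
$$\mathcal M(X)=\sup\{\operatorname{tr}(AX):\lambda I\le A\le\Lambda I\}$$
be Pucci's maximal operator. We assume only that $F$ vanishes at $0$ and is uniformly elliptic:
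$$F(0)=0,\qquad F(X)-F(Y)\le\mathcal M(X-Y)\quad\text{for all symmetric }X,Y.\tag{1}$$

A **solution** in $B_R^+$ is a function $u\in W^{2,p}(B_R^+)$, for some $p>n$, such that
$$F(D^2u)=1\ \text{ a.e. in }\{\nabla u\ne0\},\qquad u=0\ \text{ on }\{x_n=0\}.\tag{2}$$
In particular $u\in C^1(\overline{B_R^+})$. No sign condition is imposed.

**Theorem 1.** *Let $u$ be a solution in $B_1^+$ with $0\in\overline{\{u\ne0\}}$. There is a modulus of continuity $\omega$ such that*
$$\{x\in B_1^+:\nabla u(x)=0\}\subset\{x:\ x_n\le\omega(|x|)\,|x|\}.$$

This contains the main theorem of Indrei and Minne [IM, Theorem 2.5], which is the following corollary for $n=2$ and for $F$ of class $C^1$ and convex or concave.

**Corollary (tangential touch).** *Let $u\in W^{2,p}(B_1^+)$, $p>n$, vanish on $\{x_n=0\}$ and satisfy $F(D^2u)=1$ a.e. in*
$$\Omega=\{x\in B_1^+:u(x)\ne0\text{ or }\nabla u(x)\ne0\}.$$
*Let $\Gamma=\partial\Omega\cap\mathbb R^n_+$. If $0\in\overline\Gamma$, then $\Gamma\cap B_1^+\subset\{x_n\le\omega(|x|)|x|\}$ for some modulus of continuity $\omega$.*

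*Proof.* The function $u$ satisfies (2). Since $\Omega$ is open, $\nabla u=0$ on $\Gamma\cap B_1^+$. Since $0\in\overline\Gamma$, there is no $B_r^+$ on which $u$ vanishes identically. Apply Theorem 1. ∎

### Previous work

For the Laplacian, tangential touch is due to Apushkinskaya and Uraltseva [AU] and Shahgholian and Uraltseva [SU]. Matevosyan [M] treated the superconductivity problem, where $\Omega=\{\nabla u\neq0\}$. For nonlinear $F$, Matevosyan and Markowich [MM] obtained partial results under density and growth assumptions.

The proof in [IM] has four stages:

1. Boundary BMO estimates for $D^2u$ lead to $C^{1,1}$ regularity up to the boundary.
2. A case analysis shows that either all blow-ups are $bx_n^2$, or some blow-up is $ax_1x_n+bx_n^2$ with $a\ne0$. It uses the boundary Harnack principle and boundary $C^{2,\alpha}$ estimates.
3. In the second case, a planar sliding argument shows that $\{u=0\}$ has no interior near $0$.
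4. The complement of $\Omega$ is then a null set near $0$, so $u$ is $C^{2,\alpha}$ there.

For convex $C^1$ operators, Indrei [I1] extended the theorem to all dimensions, with a modulus that is uniform over bounded solutions, and proved uniqueness of blow-ups. He treated the superconductivity problem in [I2] for $n=2$, and in the preprint [I3] for all $n$. These papers change the later stages but build on stages 1 and 2. Wang and Yu [WY] treat the related Alt–Phillips problem for nonnegative solutions.

### What is new

The proof below uses none of the four stages. It rests on two observations.

- One quadratic barrier gives both $|\nabla'u|\le Lx_n$ and quadratic growth at $0$. This replaces the $C^{1,1}$ theory.
- Hopf's barrier, applied to the rescalings of $u$ before passing to the limit, shows that *every* blow-up $u_0$ satisfies $\nabla'u_0=ax_n$.

We can therefore blow up along a hypothetical non-tangential sequence of critical points. The limit has an interior critical point, so $a=0$, and nondegeneracy gives a contradiction.

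The proof is complete in Sections 2–4. Section 5 is optional: it shows that the same lemmas also give uniqueness of blow-ups and a uniform modulus. To my knowledge, these results and Theorem 1 are new for operators that are neither convex nor concave. As in [IM], membership in $W^{2,p}$ is part of the definition of a solution.

Several ingredients are borrowed. The quantity $\limsup\partial_eu/x_n$, and the idea of lowering it by comparison, come from [IM]. Lemma 1 and its use with a barrier are standard for the Laplacian; see [PSU]. Lemma 3 is a variant of Caffarelli's lemma on linear behaviour at a boundary point [CS, Lemma 11.17]. Lemma 4 adapts the nondegeneracy argument of Caffarelli and Salazar [CSz].

## 2. Two standard facts and two barriers

**Maximum principle** [GT, Theorem 9.1]. *Let $D$ be bounded and open. If $w\in W^{2,n}_{\rm loc}(D)\cap C(\overline D)$ and $\mathcal M(D^2w)\ge0$ a.e., then $\max_{\overline D}w=\max_{\partial D}w$.*

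In particular, if $\mathcal M(D^2w)\ge\frac12$ a.e. near a point $x^*$, then $w$ has no local maximum at $x^*$. To see this, apply the principle to $w-\varepsilon|x-x^*|^2$.

**Interior estimate** (Caffarelli; see [CC, Corollary 5.7 and Theorem 8.3], and [S] for measurable right-hand sides). *There are $\alpha,C_0>0$, depending only on $n,\lambda,\Lambda$, such that every $w\in W^{2,p}(B_1)$, $p>n$, with $|F(D^2w)|\le1$ a.e. satisfies*
$$\|w\|_{C^{1,\alpha}(B_{1/2})}\le C_0\big(\|w\|_{L^\infty(B_1)}+1\big).$$

If $u$ is a solution, then $D^2u=0$ a.e. on $\{\nabla u=0\}$, so $0\le F(D^2u)\le1$ a.e. By (1),
$$\mathcal M(D^2u)\ge F(D^2u)\ge0,\qquad\mathcal M(-D^2u)\ge-1.\tag{3}$$
We use the inequality $\mathcal M(X-Y)\ge\mathcal M(X)-\mathcal M(Y)$ without comment.

Call $v\in C(\overline{B_R^+})$ a **subsolution** if, for every open $D\subset B_R^+$ and every $\phi\in C^2(\overline D)$ with $\mathcal M(D^2\phi)\le0$,
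$$v\le\phi\text{ on }\partial D\quad\Longrightarrow\quad v\le\phi\text{ in }D.$$
By (3) and the maximum principle, every solution is a subsolution.

**The quadratic barrier.** Put $N=n\Lambda/\lambda$ and
$$P_\xi(x)=|x'-\xi|^2-Nx_n^2,\qquad\text{so that}\qquad\mathcal M(D^2P_\xi)=-2\Lambda.$$
We use it in the cylinders $Q_h(\xi)=\{|x'-\xi|<h,\ 0<x_n<h\}$. The boundary of such a cylinder consists of a bottom, a top and a side.

**Hopf's barrier at $z\in\mathbb R^n_+$.** Let $T$ be the inverse of the linear map $y\mapsto z_ny'+y_nz$, so that $Tz=e_n$. Put
$$d(x)=|Tx-e_n|,\qquad E_s=\{d<s\},\qquad\psi=d^{-q}-1.$$
The sets $E_s$ are ellipsoids centred at $z$, and $E_1\subset B^+_{3|z|}$. Away from $z$ we have $|\nabla d|\ge\|T^{-1}\|^{-1}$ and
$$-D^2\psi=q\,d^{-q-2}\big(T^{\mathsf T}T-(q+2)\nabla d\otimes\nabla d\big).$$
Also $d(tz)=1-t$ for $0\le t\le 1$. Hence we can fix $q\ge1$ so large that
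$$\mathcal M(-D^2\psi)\le0\ \text{ away from }z,\qquad\psi=0\ \text{ on }\partial E_1,\qquad\psi(tz)\ge t\ \text{ for }0\le t<1.\tag{4}$$

## 3. Four comparison arguments

**Lemma 1.** *If $u$ is a solution and $e$ is a unit vector, then $(\partial_eu)^+$ is a subsolution.*

*Proof.* Let $\mathcal M(D^2\phi)\le0$ in $D$ and $(\partial_eu)^+\le\phi$ on $\partial D$. The maximum principle applied to $-\phi$ gives $\phi\ge0$ in $D$.

Suppose that $\max_{\overline D}(\partial_eu-\phi)=2\sigma>0$, and let $G=\{x\in D:\partial_eu-\phi>\sigma\}$. Then $\overline G$ is a compact subset of $D\cap\{\nabla u\ne0\}$. So for small $t>0$, the quotient $v_t=(u(\cdot+te)-u)/t$ satisfies
$$t\,\mathcal M(D^2v_t)\ge F(D^2u(\cdot+te))-F(D^2u)=0\quad\text{a.e. in }G.$$
Thus $\max_{\overline G}(v_t-\phi)=\max_{\partial G}(v_t-\phi)$. Letting $t\to0$ gives $2\sigma=\sigma$, a contradiction. ∎

**Lemma 2 (growth).** *Let $u$ be a solution in $B_1^+$ with $|\nabla u|\le K$. There are $L$ and $C$, depending only on $n,\lambda,\Lambda,K$, such that for $0<h\le\frac14$,*
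$$|\nabla'u(\xi,h)|\le Lh\qquad\text{if }|\xi|\le\tfrac12,\tag{5}$$
$$|u(\xi,h)-h\,\partial_nu(\xi,0)|\le Ch^2\qquad\text{if }|\xi|\le\tfrac14.\tag{6}$$

*Proof.* Let $e$ be a tangential unit vector. The function $\phi=16K(P_\xi+Nx_n)$ is at least $K$ on the top and side of $Q_{1/4}(\xi)$. It is nonnegative on the bottom, where $\partial_eu=0$. Lemma 1 gives $\partial_eu(\xi,h)\le\phi(\xi,h)\le16KNh$. This proves (5) with $L=16KN$.

For (6), put $A=L+1/\Lambda$ and $C=L+AN$. Fix a sign and consider, on $\overline{Q_h(\xi)}$,
$$w=\pm u-AP_\xi-\beta x_n,\qquad\beta=\pm\frac{u(\xi,h)}h+Ch.$$
By (3), $\mathcal M(D^2w)\ge-1+2A\Lambda>0$, so $w$ attains its maximum on the boundary. By (5), $|u(x)-u(\xi,x_n)|\le Lh^2$ in the cylinder. Therefore:

- On the side, $w(x)\le w(\xi,x_n)+(L-A)h^2<w(\xi,x_n)$, so the maximum is not attained there.
- On the top, $w\le\pm u(\xi,h)+Lh^2+ANh^2-\beta h=0$.
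- On the bottom, $w=-A|x'-\xi|^2\le0$.

Hence $w\le0=w(\xi,0)$, and so $\partial_nw(\xi,0)\le0$. This says $\pm\partial_nu(\xi,0)\le\beta$. The two signs together give (6). ∎

**Lemma 3 (lowering the slope).** *Let $v_k$ be subsolutions in $B_{R_k}^+$ with $v_k\le m_kx_n$, where $R_k\to\infty$ and $m_k\to m$. Suppose $v_k\to v$ locally uniformly in $\mathbb R^n_+$. Then either $v\equiv mx_n$, or there are $\eta,\rho>0$ such that*
$$v_k\le(m-\eta)x_n\quad\text{in }B_\rho^+\text{ for all large }k.$$

*Proof.* Clearly $v\le mx_n$. Suppose $v(z)<mz_n$ for some $z\in\mathbb R^n_+$, and take Hopf's barrier at $z$. There are $\delta>0$ and $s\in(0,1)$ such that, for all large $k$ and all tangential $\xi$ with $|\xi|<s$,
$$v_k\le m_kx_n-\delta\quad\text{on }\xi+\overline{E_s}.$$
Hence
$$v_k(x)\le m_kx_n-\delta s^q\,\psi(x-\xi)$$
on both boundary components of the ring $\xi+(E_1\setminus\overline{E_s})$. By (4), the inequality also holds inside the ring. At $x=\xi+tz$ with $0<t<1-s$, it gives
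$$v_k(x)\le m_kx_n-\delta s^qt=(m_k-\delta s^q/z_n)\,x_n.$$
These points cover a half-ball $B_\rho^+$. Take $\eta=\delta s^q/(2z_n)$. ∎

**Lemma 4 (nondegeneracy).** *Let $c=1/(4n\Lambda)$ and $Q=Q_1(0)$. Let $u$ be a solution in $B_2^+$ with $\nabla u(0)=0$. If $|\nabla'u|<c$ on the side of $Q$ and $|\partial_nu|<c$ on the top, then $u\equiv0$ in $B_{1/8}^+$.*

*Proof.* Suppose $u$ is positive at some point of $B_{1/2}^+$. The vertical segment below that point contains a point $y$ with $u(y)>0$ and $\nabla u(y)\ne0$. The function
$$w=u-c|x-y|^2$$
has a positive maximum over $\overline Q$, at some point $x^*$. On the bottom, $w\le0$. On the top and side, the outward derivative of $w$ is less than $c-2c\cdot\frac12=0$. So $x^*$ is an interior point, and
$$\nabla u(x^*)=2c(x^*-y).$$
Since $\nabla u(y)\ne0$, this forces $x^*\ne y$, and hence $\nabla u(x^*)\ne0$. Near $x^*$ we therefore have $\mathcal M(D^2w)\ge1-2cn\Lambda=\frac12$ a.e., which is impossible at a maximum. Thus $u\le0$ in $B_{1/2}^+$.

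Now suppose $u(z)<0$ for some $z\in B_{1/8}^+$, and take Hopf's barrier at $z$. Choosing first $s$ and then $\delta>0$ small, we have $u\le-\delta\psi$ on the boundary of $E_1\setminus\overline{E_s}$, and hence inside. By (4), $u(tz)\le-\delta t$ for small $t>0$. This contradicts $\nabla u(0)=0$. ∎

## 4. Proof of Theorem 1

Let $u$ be a solution in $B_1^+$ with $0\in\overline{\{u\ne0\}}$. Define
$$\omega_0(r)=\sup\{x_n/|x|:\ x\in B_1^+,\ |x|\le r,\ \nabla u(x)=0\},\qquad\sup\emptyset=0.$$
It suffices to show that $\omega_0(r)\to0$ as $r\to0$, since then $\omega(r)=\int_1^2\omega_0(sr)\,ds$ is a modulus of continuity with $\omega\ge\omega_0$. This is clear if $\nabla u(0)\ne0$, so assume $\nabla u(0)=0$.

**Step 1: blow-ups exist.** The rescalings $u_r(x)=u(rx)/r^2$ are solutions in $B_{1/r}^+$. By (5), and by (6) with $\xi=0$,
$$|\nabla'u_r|\le Lx_n,\qquad|u_r|\le(C+L)|x|^2\qquad\text{in }B^+_{1/(4r)}.\tag{7}$$
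By the interior estimate, every sequence $r_k\to0$ has a subsequence along which $u_{r_k}\to u_0$ in $C^1_{\rm loc}(\mathbb R^n_+)$. We call $u_0$ a blow-up. By the first bound in (7), $\nabla'u_{r_k}\to\nabla'u_0$ uniformly on *bounded* subsets of $\mathbb R^n_+$.

**Step 2: there is $a\in\mathbb R^{n-1}$ such that every blow-up satisfies $\nabla'u_0=ax_n$.** For a tangential unit vector $e$, put
$$m_e(r)=\sup_{B_r^+}\frac{(\partial_eu)^+}{x_n},\qquad m_e=\inf_{r>0}m_e(r)=\lim_{r\to0}m_e(r)\le L.$$
By Lemma 1, we may apply Lemma 3 with
$$v_k=(\partial_eu_{r_k})^+,\qquad R_k=r_k^{-1/2},\qquad m_k=m_e(r_k^{1/2}).$$
Its second alternative would give $m_e(\rho r_k)\le m_e-\eta$, contrary to the definition of $m_e$. Hence $(\partial_eu_0)^+=m_ex_n$. Applying this to $e$ and $-e$ gives $\partial_eu_0=(m_e-m_{-e})x_n$, which proves the claim.

**Step 3: no blow-up has a critical point in $\mathbb R^n_+$.** Suppose $\nabla u_0(z)=0$. Replacing $r_k$ by $z_nr_k$, we may assume $z_n=1$. Step 2 forces $a=0$. So $u_0$ depends only on $x_n$, and $\nabla u_0=0$ on the whole plane $\{x_n=1\}$.

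By the convergence in Step 1, $u_{r_k}$ satisfies the hypotheses of Lemma 4 for large $k$. Thus $u$ vanishes near $0$, a contradiction.

**Conclusion.** If $\omega_0(r)\not\to0$, there are critical points $z^k\to0$ of $u$ with $z^k/|z^k|\to z\in\mathbb R^n_+$. A blow-up along a subsequence of $r_k=|z^k|$ then satisfies $\nabla u_0(z)=0$. This contradicts Step 3. ∎

## 5. Two complements

Nothing in this section is needed for Theorem 1 or its corollary. Theorem 2 contains the blow-up results [IM, Theorems 2.1 and 2.4]. Theorem 3 gives the uniformity in [I1, Theorem 1.1].

**Theorem 2.** *Let $u$ be a solution in $B_1^+$ with $\nabla u(0)=0$ and $0\in\overline{\{u\ne0\}}$. As $r\to0$, $u_r$ converges in $C^1_{\rm loc}(\mathbb R^n_+)$ to a polynomial $u_*=(a\cdot x')x_n+bx_n^2$ with $F(D^2u_*)=1$.*

*Proof.* Take $a$ from Step 2. By ellipticity there is exactly one $b$ with $F(D^2u_*)=1$. If $u_0=\lim u_{r_k}$ is any blow-up, then $u_0-u_*=g(x_n)$ for some function $g$.

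By Step 3, on any compact subset of $\mathbb R^n_+$ we have $\nabla u_{r_k}\ne0$ for large $k$. Hence $\mathcal M(\pm D^2(u_{r_k}-u_*))\ge0$ a.e. there. Passing to the limit, $\pm g$ have the comparison property of subsolutions on relatively compact open subsets of $\mathbb R^n_+$.

Let $0<s<t$, and let $\ell$ be the affine function equal to $g$ at $s$ and $t$. Given $\varepsilon>0$, comparison in $\{|x'|<R,\ s<x_n<t\}$ with $R$ large gives
$$|g(x_n)-\ell(x_n)|\le\varepsilon\,(P_0(x)+Nt^2).$$
Set $x'=0$ and let $\varepsilon\to0$. It follows that $g$ is affine. By (7), $g(t)=O(t^2)$, so $g=0$. Every blow-up therefore equals $u_*$. ∎

**Theorem 3.** *For solutions in $B_1^+$ with $\nabla u(0)=0$, $0\in\overline{\{u\ne0\}}$ and $|u|\le K_0$, the modulus in Theorem 1 can be chosen to depend only on $n,\lambda,\Lambda,K_0$.*

Here we also use three standard facts about viscosity solutions [CC, Propositions 2.9, 4.9 and 5.5].

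- Viscosity inequalities are stable under locally uniform convergence of the functions and the operators.
- A viscosity subsolution of a maximal Pucci equation that attains its maximum in a connected open set is constant.
- If $F(D^2U)=1$, then the functions $\pm(U(\cdot+h)-U)$ are viscosity subsolutions of a maximal Pucci equation that does not depend on $h$.

By the maximum principle, a.e. inequalities with constant right-hand side for $W^{2,p}$ functions also hold in the viscosity sense.

*Proof.* The first barrier in Lemma 2, with $K_0+1/\Lambda$ in place of $K$, applies to $\pm u$ by (3). It bounds $|u|/x_n$ for $|x'|\le\frac12$, $x_n\le\frac14$. The interior estimate in the balls $B_{x_n}(x)$ then bounds $\nabla u$ in $B_{1/8}^+$. Replacing $u$ by $u_{1/8}$, we may assume a uniform bound $|\nabla u|\le K$. The constants in Lemma 2 are then uniform.

Suppose the theorem fails. Then there are such solutions $w_k$, for operators $F_k$ satisfying (1), with critical points $z^k\to0$ such that $z^k/z^k_n\to z$. As in Step 1, along a subsequence, $F_k\to F$ and $(w_k)_{z_n^k}\to U$, with $\nabla U(z)=0$. Lemma 4 shows, as in Step 3, that $\nabla'U\not\equiv0$.

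In the viscosity sense, $0\le F(D^2U)\le1$, and $F(D^2U)=1$ in $\{\nabla U\ne0\}$. From (6),
$$\left|\frac{U(\xi,h)}h-\frac{U(\xi,h')}{h'}\right|\le C(h+h')\qquad\text{for all }\xi\in\mathbb R^{n-1},\ h,h'>0.\tag{8}$$

*(a) $U$ is monotone in a tangential direction.* Each rescaling $U_R$ is a limit of rescalings of the $w_k$, so the $U_R$ obey common local $C^{1,\alpha}$ bounds. Hence $U_{R_j}\to V$ in $C^1_{\rm loc}(\mathbb R^n_+)$ for some $R_j\to\infty$.

For a tangential unit vector $e$, let $\mu_e=\sup_{\mathbb R^n_+}(\partial_eU)^+/x_n\le L$. The functions $(\partial_eU_{R_j})^+$ are subsolutions, being limits of subsolutions uniformly on bounded sets. Apply Lemma 3 to them with $m_j=\mu_e$. Its second alternative would give $(\partial_eU)^+\le(\mu_e-\eta)x_n$ in $B^+_{\rho R_j}$ for all large $j$, which is impossible. So $(\partial_eV)^+=\mu_ex_n$ for every such $e$.

Fix $e$ with $\mu_e>0$. Then $\partial_eV=\mu_ex_n$, so $\mu_{-e}=0$. That is, $\partial_eU\ge0$.

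*(b) $U$ is not constant on any ball.* Suppose $U=\kappa$ on a ball $B$ with centre $y$. By (a), $U\le\kappa$ on $\{x-se:x\in B,\ s\ge0\}$. The strong maximum principle gives $U(y-se)=\kappa$ for all $s\ge0$.

In (8), take $\xi=y'-sR_je$, $h=R_j$ and $h'=y_n$. Dividing by $R_j$ and letting $j\to\infty$ gives $|V(e_n-se)|\le C$ for all $s\ge0$. This contradicts $\partial_eV=\mu_ex_n$.

*(c) $F(D^2U)=1$ everywhere.* Otherwise there is a quadratic polynomial $\phi$ with $F(D^2\phi)<1$ such that $U-\phi$ has a local maximum at some point $y$. Adding a small multiple of $|x-y|^2$ to $\phi$, we may assume that the maximum is strict and that $D^2\phi$ is invertible.

For small $\tau\in\mathbb R^n$, the function $U-\phi(\cdot-\tau)$ has a local maximum at some point $y_\tau$, with $y_0=y$. Since $F(D^2U)=1$ wherever $\nabla U\ne0$, we must have
$$0=\nabla U(y_\tau)=\nabla\phi(y_\tau-\tau).$$
The polynomial $\phi$ has only one critical point, so $y_\tau=y+\tau$. Thus $\nabla U=0$ near $y$, contradicting (b).

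By (c) and a passage to the limit in difference quotients, $-\partial_eU$ is a viscosity subsolution of a maximal Pucci equation. It is nonpositive and vanishes at $z$, so it vanishes identically. This contradicts $\mu_e>0$. ∎
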